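\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Hyperelliptic minimal surfaces with planar ends]{The odd part of a hyperelliptic minimal surface with embedded planar ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaehoon Lee proved that a complete minimal immersion in $\R^N$ with finite total curvature and 2 embedded planar ends cannot have genus 1, and cannot be hyperelliptic of genus $g\neq4$ if it has ends like the Lagrangian catenoid. We derive both theorems, without the exception $g=4$, from one short argument: the odd part of the immersion under the elliptic or hyperelliptic involution is a branched minimal surface that passes through the origin too often. The argument gives a lower bound $d\geq g+2$ for the number of ends. We also reprove Lee's existence theorem for $g+2\leq d\leq 2g+1$ by a single formula, which shows that the bound is sharp.
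\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The conic $\{zw=1\}\subset\C^2$ is a minimal annulus in $\R^4$ with 2 embedded planar ends. It is known as the Lagrangian catenoid, since it is special Lagrangian in the sense of Harvey and Lawson \cite{HL} for another complex structure. Minimal annuli with such ends are covered by the classification of Hoffman and Osserman \cite{HO}, and one may ask whether handles can be added to them.

In $\R^3$, minimal surfaces with embedded planar ends invert to Willmore surfaces, as Bryant \cite{Br} showed, and small numbers of ends are obstructed. Schoen's characterization of the catenoid \cite{Sch} excludes 2 such ends, and Kusner and Schmitt \cite{KS} excluded tori with 3. In higher codimension, Jaehoon Lee \cite[Theorems 4.1 and 4.2]{Lee} proved that a complete minimal immersion of finite total curvature with 2 embedded planar ends
\begin{itemize}
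\item[(1)] cannot have genus 1;
\item[(2)] cannot be hyperelliptic of genus $g\neq4$ if it has ends like the Lagrangian catenoid.
\end{itemize}
His proof computes with explicit meromorphic differentials in five cases, according to the position of the ends. The hardest case also needs the degrees of the Gauss maps, found from the normal curvature.

Other proofs are known for each statement separately. Lamm and Sch\"atzle \cite[Theorem 2.2]{LS} had obtained (1) in the language of Willmore tori. They expand the Weierstrass data in $\wp$-functions, use the period conditions, and reduce one of the resulting cases to Schoen's theorem. As for (2), the calibration argument of Jooho Lee \cite{JoL}, as applied by Li and Wang \cite{LW}, shows that a minimal surface asymptotic to two transverse complex lines is a complex conic. That result holds in every genus and needs no hyperellipticity, but it does not give (1), where the asymptotic planes are arbitrary.

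We prove (1) and (2) together, with $g=4$ included (Corollary \ref{two}). Both are the case $d=2$ of an inequality $d\geq g+2$ between the number of ends and the genus (Theorem \ref{main}). For holomorphic curves in $\C^2$, this is the classical bound on the degree of a plane model of a hyperelliptic curve.

The proof starts from an observation in \cite{Lee}. If both ends are fixed by the involution $I$, then the immersion $X$ is odd up to a translation, so the remaining fixed points have the same image, contrary to Kusner's bound on multiplicities \cite{K}. The new step is to apply this reasoning to
\[
Y=X-X\circ I,
\]
which is odd wherever the ends lie. A difference of conformal maps is rarely conformal, but $Y$ is, because the sphere carries no holomorphic 1-forms. It then suffices to count the zeros and poles of $Y$. No elliptic functions, period relations, Gauss map degrees or classification theorems are needed.

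Section \ref{ends} describes the ends and proves Kusner's bound in the form we use. Section \ref{data} shows that $Y$ is conformal, and Section \ref{non} deduces nonexistence. Section \ref{ex} gives a short proof of the existence theorem \cite[Theorem 5.6]{Lee}.

All surfaces are connected and oriented. For $a,b\in\C^N$ we write $a\cdot b=\sum a_jb_j$, without complex conjugation.

\section{\textbf{Embedded planar ends}}\label{ends}

\subsection{Ends as simple poles}
Let $X$ be a complete minimal immersion in $\R^N$ of finite total curvature. By the theorem of Chern and Osserman \cite{CO}, its domain is conformally $\Sigma_g\setminus\{p_1,\dots,p_d\}$, where $\Sigma_g$ is a closed Riemann surface of genus $g$, and the Weierstrass data $\phi=2\partial X$ is a $\C^N$-valued meromorphic 1-form with a pole at each $p_j$. The map $X$ is harmonic, and its conformality means that $\phi\cdot\phi=0$.

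As in \cite{Lee}, an end is an \emph{embedded planar end} if it is asymptotic to a plane and is, outside a compact set, a graph over that plane without logarithmic growth. In a local coordinate $z$ centered at $p_j$, this amounts to
\begin{equation}\label{pole}
X=\Re\frac{v_j}{z}+(\text{a map harmonic across } z=0),\qquad v_j\in\C^N\setminus\{0\}.
\end{equation}
Indeed, the residue $r$ of $\phi$ is real, while its leading coefficient $v$ satisfies $v\cdot v=0$. So the pole has order $m+1\geq2$. The end covers the plane spanned by $\Re v$ and $\Im v$ exactly $m$ times, so it is a graph precisely when $m=1$. In that case $\phi\cdot\phi=0$ gives $v\cdot r=0$. Hence $r\log|z|$ is the logarithmic term of the height, and it vanishes precisely when \eqref{pole} holds.

We say that a harmonic map of the form \eqref{pole} has a \emph{simple pole with coefficient $v_j$}. The point $[v_j]\in\PP^{N-1}$ is the Gauss image of the end and lies on the quadric $Q=\{\zeta\cdot\zeta=0\}$. A surface with 2 embedded planar ends has \emph{ends like the Lagrangian catenoid} if $[v_1]$ and $[v_2]$ lie on a line contained in $Q$ (a ruling, when $N=4$). Equivalently,
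\begin{equation}\label{like}
v_1\cdot v_2=0.
\end{equation}

\subsection{Kusner's theorem with branch points}
The following lemma is the classical monotonicity formula; compare \cite[Theorem A]{K}. We include the proof because branch points must be allowed.

\begin{lem}\label{count}
Let $Y$ be a nonconstant map from $\Sigma_g$ to $\R^N$ that is harmonic apart from $n$ simple poles and satisfies $\partial Y\cdot\partial Y=0$. Then $Y$ has at most $n$ zeros. If it has exactly $n$, its image lies in a 2-plane through the origin.
\end{lem}

\begin{proof}
At a zero or a pole, the expansion of $Y$ begins with $\Re(az^m)$, where $a\neq0$, $a\cdot a=0$, and $m\geq1$ or $m=-1$, respectively. Since $|\Re(az^m)|^2=\frac12|a|^2|z|^{2m}$, the zeros are isolated, and the radial derivative of $\log|Y|$ is $m/|z|+O(1)$.

Where $Y$ is a nonzero immersion, split it into tangent and normal parts $Y^\top+Y^\perp$. In the induced metric, $\Delta|Y|^2=4$ and $\nabla|Y|^2=2Y^\top$, so $\Delta\log|Y|=2|Y^\perp|^2/|Y|^4$. The 2-form $\Delta\log|Y|\,dA$ depends only on the conformal structure, so it is smooth wherever $Y$ is finite and nonzero. Apply the divergence theorem outside small discs about the zeros and poles, and shrink the discs. This gives
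\[
0\leq\int\frac{2|Y^\perp|^2}{|Y|^4}\,dA=2\pi\Big(n-\sum_{\text{zeros}}m\Big),
\]
which proves the inequality.

If there are $n$ zeros, then $Y^\perp\equiv0$. Differentiating the tangent field $Y$ shows that the second fundamental form satisfies $A(Y,\cdot)=0$. As $A$ is trace-free, $A=0$. An open piece of the surface therefore lies in a plane, which contains the origin because $Y$ is tangent to it. By analyticity the whole image lies in this plane.
\end{proof}

\section{\textbf{A lemma on the Weierstrass data}}\label{data}

Let $X$ have embedded planar ends $p_1,\dots,p_d$ with coefficients $v_1,\dots,v_d$. Suppose that $g\geq1$ and that $I$ is a holomorphic involution of $\Sigma_g$ with quotient $\PP^1$. It has $2g+2$ fixed points, and near each of them there is a coordinate in which $I(z)=-z$. We impose the following condition on the ends:
\begin{equation}\label{iso}
v_i\cdot v_j=0\quad\text{whenever neither $p_i$ nor $p_j$ is fixed by $I$.}
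\end{equation}
For $i=j$ it holds automatically.

\begin{lem}\label{odd}
If \eqref{iso} holds, then $Y=X-X\circ I$ satisfies $\partial Y\cdot\partial Y=0$.
\end{lem}

\begin{proof}
Put $\phi^\pm=\phi\pm I^*\phi$, so that $\phi^-=2\partial Y$. Let $W\subset\C^N$ be the span of those $v_j$ for which $p_j$ is not fixed. The principal part of $\phi$ at $p_j$ is $-v_jz^{-2}dz$. At a fixed end this form is odd and cancels in $\phi^+$. Thus all principal parts of $\phi^+$ have coefficients in $W$.

If $\ell$ is a linear functional vanishing on $W$, then $\ell(\phi^+)$ is an $I$-invariant holomorphic 1-form. It descends to a holomorphic 1-form on $\PP^1$, so it is zero. Hence $\phi^+$ takes values in $W$, and \eqref{iso} gives $\phi^+\cdot\phi^+=0$. By the parallelogram law,
\[
\phi^-\cdot\phi^-=2\,\phi\cdot\phi+2\,I^*(\phi\cdot\phi)-\phi^+\cdot\phi^+=0.\qedhere
\]
\end{proof}

\section{\textbf{Nonexistence}}\label{non}

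\begin{thm}\label{main}
Let $X:\Sigma_g\setminus\{p_1,\dots,p_d\}\to\R^N$ be a complete minimal immersion of finite total curvature with embedded planar ends and genus $g\geq1$. If \eqref{iso} holds for a holomorphic involution $I$ with quotient $\PP^1$, then $d\geq g+2$.
\end{thm}

\begin{proof}
Let $Y=X-X\circ I$, and let $k$ be the number of ends fixed by $I$. The map $Y$ is not constant: at a fixed point of $I$, either $dY=2\,dX\neq0$ or $Y$ has a pole with coefficient $2v_j$. It vanishes at the $2g+2-k$ fixed points that are not ends. Its poles are simple and lie among the points $p_j$ and $I(p_j)$, of which there are at most $2d-k$. Lemmas \ref{odd} and \ref{count} give
\begin{equation}\label{chain}
2g+2-k\ \leq\ \#\{\text{zeros of }Y\}\ \leq\ \#\{\text{poles of }Y\}\ \leq\ 2d-k.
\end{equation}
Hence $d\geq g+1$.

Suppose that $d=g+1$, so that equality holds throughout \eqref{chain}. Then the image of $Y$ lies in a 2-plane $\Pi$ through the origin, and $I$ takes no end to a different end. The coefficient of $Y$ at $p_j$ is therefore $v_j$ or $2v_j$, and so $\Re v_j,\Im v_j\in\Pi$ for all $j$. By \eqref{pole}, the component of $X$ normal to $\Pi$ is harmonic on all of $\Sigma_g$, hence constant. Thus $X$ is a proper immersion into a 2-plane. Such a map is a covering, hence a diffeomorphism, which contradicts $g\geq1$.
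\end{proof}

\begin{cor}\label{two}
A complete minimal immersion in $\R^N$ of finite total curvature with 2 embedded planar ends
\begin{itemize}
\item[(1)] cannot have genus 1;
\item[(2)] cannot be hyperelliptic, of any genus $g\geq2$, if it has ends like the Lagrangian catenoid.
\end{itemize}
\end{cor}

\begin{proof}
In (1), write $\Sigma_1=\C/\Lambda$ with $p_1=0$ and take $I(z)=-z$. At most one end is not fixed, so \eqref{iso} holds. In (2), take the hyperelliptic involution; then \eqref{iso} follows from \eqref{like}. In both cases Theorem \ref{main} gives $2\geq g+2$, which is false.
\end{proof}

\begin{rmk}
In $\R^4$ the condition on the ends in (2) can be dropped, at the price of one further fact, which is not used elsewhere in this paper. With 2 embedded planar ends, one of the two components of the Gauss map into $Q\simeq\PP^1\times\PP^1$ has degree $g$ \cite[(4.5)]{Lee}. Call it $G$, and compose it with a M\"obius map so that it is finite at the fixed points of $I$. Then $G-G\circ I$ has at most $2g$ poles and at least $2g+2$ zeros, so it vanishes identically. Thus $[\phi]$ and $[I^*\phi]$ always lie on a common ruling, which gives $\phi\cdot I^*\phi=0$. So $Y$ is again conformal, and this is all that the proof of Theorem \ref{main} needs from \eqref{iso}.
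\end{rmk}

\section{\textbf{Examples with $d\geq g+2$ embedded planar ends in $\R^4$}}\label{ex}

Let $F$ be a pair of meromorphic functions on $\Sigma_g$ with only simple poles, and suppose that $dF\neq0$ away from the poles. Then $F$ is a complete minimal immersion in $\C^2\simeq\R^4$ of finite total curvature, and by \eqref{pole} each pole is an embedded planar end. For instance, $z\mapsto\big(z,\frac1{z-1}+\frac1{z+1}\big)$ is an embedded sphere with 3 such ends, as in \cite[Proposition 5.1]{Lee}.

In positive genus we use odd functions on the curve, following \cite{Lee}. Placing a branch point at infinity and making the ratio of the two functions a power of $x$ removes the need to study their critical points. Tori with any number $d\geq3$ of ends were constructed earlier in \cite{LS}.

\begin{thm}\label{exist}
Let $\Sigma_g$ be elliptic or hyperelliptic, and let $g+2\leq d\leq2g+1$. Then $\Sigma_g$ with $d$ suitable points removed admits a complete conformal minimal immersion in $\R^4$ with finite total curvature and $d$ embedded planar ends, symmetric about the origin. For $g=1$ and $d=3$ it can be taken to be an embedding.
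\end{thm}

\begin{proof}
Write $\Sigma_g$ as $y^2=R(x)$, where $R$ is square-free of degree $2g+1$ and $R(0)=0$. Choose a factor $P$ of $R$ of degree $d$, and put
\[
F=(f,\,x^mf),\qquad f=\frac{y}{P(x)},\qquad m=d-g-1\geq1.
\]
The function $f$ has simple poles over the roots of $P$ and simple zeros over the other roots of $R$. At the point $\infty$, the functions $x$ and $y$ have poles of orders $2$ and $2g+1$. Hence $f$ vanishes there to order $2d-2g-1=2m+1$, and $x^mf$ has a simple zero. So $F$ has exactly $d$ poles, all simple, and $dF\neq0$ at the other fixed points of $I(x,y)=(x,-y)$.

At every remaining point, $x$ is a local coordinate, $x\neq0$ and $f\neq0$. The ratio $x^m$ of the components of $F$ has nonzero derivative there, so again $dF\neq0$. The symmetry is $F\circ I=-F$.

If $g=1$ and $d=3$, we may take $P=R$, and then $F=(1/y,\,x/y)$. This map vanishes only at $\infty$, and elsewhere its value determines $(x,y)$. It is a proper injective immersion, hence an embedding.
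\end{proof}

All ends of these surfaces are fixed by $I$, so \eqref{iso} holds. The case $d=g+2$ shows that Theorem \ref{main} is sharp in every genus.

\end{document}
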